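# A short proof of the classification of small-ball modes, with three corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klebanov, Lambley and Sullivan considered 282 ways of defining a mode of a measure through small balls. They stated that exactly ten inequivalent definitions satisfy three natural axioms, and that these ten form a complete distributive lattice. We give a short, self-contained proof of the classification. A criterion on the order of quantifiers replaces the enumeration, one lemma gives all the equivalences, and one family of step densities gives the delicate counterexamples. We also show that the printed theorem needs three corrections: the lattice is not distributive, two definitions need a different treatment of $0/0$, and non-separable spaces require a support hypothesis.

## 1. Setting and results

### Definitions

We follow [1]. Let $(X,d)$ be a metric space and $\mu$ a probability measure on the $\sigma$-algebra generated by the open balls $B(z,t)$. Put
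$$m(z,t)=\mu(B(z,t)),\qquad m(*,t)=\sup_{z\in X}m(z,t).$$
The support of $\mu$ is the set of $z$ with $m(z,t)>0$ for all $t>0$. Only ratios of masses matter, so we leave examples unnormalised.

Fix $u\in X$ and consider four variables, called ns, as, cp and cs in [1]:

- $r$, a sequence of positive radii $r_n\to0$;
- $x$, a sequence $x_n\to u$;
- $v$, a point other than $u$;
- $y$, a sequence $y_n\to v$.

A *word* $Q$ is a string of quantifiers on distinct variables in which $r$ must occur and $y$ may occur only after $v$. If $x$ is absent, set $x_n=u$. If $y$ is absent, set $y_n=v$. If $v$ is absent, set $y_n=v=*$. The point $u$ is a *$Q$-mode* if
$$Q:\quad m(x_n,r_n)\succeq m(y_n,r_n). \tag{1}$$
Here $a_n\succeq b_n$ means that for each $\theta\in(0,1)$ we have $a_n\ge\theta b_n$ for all large $n$. This is exactly the condition $\liminf a_n/b_n\ge1$ of [1], with its conventions $0/0=1$ and $c/0=\infty$ for $c>0$. We call the two sides of (1) the *numerator* and the *denominator*.

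Write $M(\mu)$ for the set of $Q$-modes. The axioms for the map $M$ are as follows.

- **(LP)** If $\mu$ has a continuous density on a Euclidean space, then $M(\mu)$ is the set of its maximisers.
- **(AP)** If $\mu$ is a non-atomic measure plus a nonzero finite sum of point masses, then $M(\mu)$ is the set of heaviest atoms.
- **(CP)** Let $X$ be a vector space with a translation-invariant metric. Suppose that $S=\operatorname{supp}\mu\neq\emptyset$ and $\operatorname{dist}(S,S+b)>0$. For $\alpha\in[0,1]$ put $\nu_\alpha=\alpha\mu+(1-\alpha)\mu(\cdot-b)$. Then $M(\nu_\alpha)$ equals $M(\mu)$ if $\alpha>\frac12$, equals $M(\mu)+b$ if $\alpha<\frac12$, and equals their union if $\alpha=\frac12$.

### Previous results

Strong, weak and generalised strong modes ($\mathsf s$, $\mathsf w$ and $\mathsf{gs}$ below) originate in [2], [3] and [4]. The classification is the main theorem of Klebanov, Lambley and Sullivan [1, Theorem 4.11], and I know of no proof other than theirs. It states that, up to exchanging adjacent quantifiers of the same type, the words satisfying the axioms are the following 21, with each row defining one map.

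| Name | Word | Equivalent words |
|---|---|---|
| $\mathsf s$ | ∀r | ∃x∀r |
| $\mathsf{ps}$ | ∃r | ∀x∃r |
| $\mathsf w$ | ∀r∀v | ∃x∀r∀v, ∀v∃x∀r, ∀v∃y∀r, ∃x∀v∃y∀r, ∀v∃x∃y∀r |
| $\mathsf{pw}$ | ∃r∀v | ∀x∃r∀v |
| $\mathsf{wp}$ | ∀v∃r | ∀x∀v∃r, ∀v∀y∃r, ∀x∀v∀y∃r |
| $\mathsf{gs}$ | ∀r∃x | |
| $\mathsf{pgs}$ | ∃r∃x | |
| $\mathsf e$ | ∀v∀y∃x∀r | |
| $\mathsf{gwap}$ | ∃x∀v∀y∃r | |
| $\mathsf{wgap}$ | ∀v∃x∀y∃r | |

It also states that every other word fails an axiom on $\mathbb R$ or $\ell^2$, and that the ten maps form a complete distributive lattice whose order is generated by
$$
\begin{gathered}
\mathsf s\Rightarrow\mathsf e\Rightarrow\mathsf w\Rightarrow\mathsf{pw}\Rightarrow\mathsf{wp}\Rightarrow\mathsf{gwap}\Rightarrow\mathsf{wgap},\\
\mathsf s\Rightarrow\mathsf{gs}\Rightarrow\mathsf{pgs}\Rightarrow\mathsf{gwap},\qquad
\mathsf s\Rightarrow\mathsf{ps}\Rightarrow\mathsf{pgs},\qquad \mathsf{ps}\Rightarrow\mathsf{pw}.
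\end{gathered}\tag{2}
$$

### The theorem

Read literally, that statement is false, as the Proposition below shows. Distributivity must be dropped, and we use two notions to repair the rest.

- Let $\mathsf{gwap}^+$ and $\mathsf{wgap}^+$ be $\mathsf{gwap}$ and $\mathsf{wgap}$ with one added requirement: if $\operatorname{supp}\mu\ne\emptyset$, the numerator must be positive for large $n$. This amounts to reading $0/0$ as $0$ in these two words. The other 280 words are unchanged.
- Say that $\mu$ is *carried by its support* if every ball disjoint from the support is null. This is automatic on separable spaces, by the Lindelöf property.

Call a quantifier on $x$ or $y$ **blind** if the quantifier on $r$ comes later and has the opposite type. Call a word **admissible** if it obeys three rules.

- **(R1)** It does not contain $\exists v$.
- **(R2)** Every $\forall x$ and every $\exists y$ in it is blind.
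- **(R3)** If it contains $v$ and at least one of $\exists x$ and $\forall y$, then the last of $\exists x,\forall y$ to occur is blind.

**Theorem.** There are 282 words, and the following hold.

(a) Every inadmissible word violates AP on $\mathbb R$ or CP on $\ell^2$.

(b) The admissible words are those in the table, up to exchanging adjacent quantifiers of the same type. Words in the same row define the same map on all metric probability spaces.

(c) The implications among the ten maps are exactly those generated by (2). Every other implication fails for an absolutely continuous measure on $\mathbb R$. The ten maps form a complete lattice.

(d) All ten maps satisfy LP and AP.

(e) The maps $\mathsf e,\mathsf w,\mathsf{pw},\mathsf{wp},\mathsf{gwap}^+,\mathsf{wgap}^+$ satisfy CP. The maps $\mathsf s,\mathsf{gs},\mathsf{ps},\mathsf{pgs}$ satisfy CP for every $\mu$ carried by its support.

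Parts (c) and (d) hold with or without the superscripts $+$.

**Proposition (the corrections are needed).**

(i) The lattice is not distributive.

(ii) Without the superscripts, $\mathsf{gwap}$ and $\mathsf{wgap}$ violate CP on $\mathbb R$.

(iii) Without the support hypothesis, $\mathsf s,\mathsf{gs},\mathsf{ps},\mathsf{pgs}$ violate CP on a non-separable Banach space.

With the two repairs, exactly ten maps satisfy the axioms, as intended in [1]. With the literal definitions, exactly eight do so on separable spaces, and exactly four on all metric spaces. Thus every assertion of the printed theorem is either proved here or disproved.

### What is new and what is borrowed

The proof in [1] tabulates the 282 words, reduces them to 144, and checks these against ten elimination patterns using three test measures. It then treats five groups of equivalences and builds six separating measures. Its two hardest examples each need a technical appendix lemma.

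Here (R1)–(R3) replace the enumeration and explain the count $10=5+2+3$. Two test measures suffice. Lemma 1 gives all the equivalences and also the delicate case of CP. The two hardest examples, Lemma 3 and Example 4 below, need only geometric series. The criterion, these constructions and the Proposition are new. No result of [1] is assumed.

Several ideas come from [1]: the test measure for AP, slowing down the radii, copying a sequence to a translate, improvable sequences in $\ell^2$, Example 1, and the outlines of the other separating examples. Earlier examples separating weak from strong modes are in [5, 6], and examples with oscillating ball masses are in [7].

## 2. The admissible words

We use the standard reading of a quantified sentence as a game. Prover chooses the existential variables and Refuter the universal ones. Prover wins if the inequality in (1) holds.

**A move that is not blind can be made knowing the radii.** Either the radii have already been played, or they belong to the same player, who can commit in advance to $r_n=1/n$.

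The next lemma lets the owner of the radii neutralise blind moves. We allow the constant sequence $*$, with $d(*,*)=0$.

**Lemma 1.** Let $p_n\to p$ and $q_n\to q$, and let $\rho_k\to0$ be positive. There are indices $k_n\to\infty$ and radii $r_n\to0$ such that
$$m(p_n,r_n)\succeq m(p,\rho_{k_n}),\qquad m(q_n,r_n)\le m(q,\rho_{k_n})\ \text{ for large }n.$$
They depend only on $p$, $\rho$ and the numbers $\delta_n=\max\{d(p_n,p),d(q_n,q)\}$.

*Proof.* The function $m(p,\cdot)$ is nondecreasing and left-continuous. For $p=*$ this follows by exchanging two suprema. Choose $0<\eta_k<\rho_k/2$ with
$$m(p,\rho_k-2\eta_k)\ge(1-1/k)\,m(p,\rho_k).$$
Let $k_n\to\infty$ so slowly that $\delta_n\le\eta_{k_n}$ for large $n$. Put $r_n=\rho_{k_n}-\eta_{k_n}$ and apply the triangle inequality. ∎

**Lemma 2.** Suppose that $Q$ obeys (R1) and that all its quantifiers on $x$ and $y$ are blind. Deleting these quantifiers gives an equivalent word $Q^\circ$.

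*Proof.* Suppose first that $Q$ contains $\exists r$. The deleted quantifiers are universal, so $Q\Rightarrow Q^\circ$ by taking constant sequences. Conversely, let $\rho$ be Prover's winning choice of radii in $Q^\circ$. In $Q$ she applies Lemma 1 with $p_n=x_n$ and $q_n=y_n$, obtaining
$$m(x_n,r_n)\succeq m(u,\rho_{k_n})\succeq m(v,\rho_{k_n})\succeq m(y_n,r_n). \tag{3}$$
This is legal even if $v$ has not yet been played, since then $y$ is absent and $\delta_n$ does not depend on $v$.

Now suppose that $Q$ contains $\forall r$. Constant sequences give $Q^\circ\Rightarrow Q$. If $Q^\circ$ fails, then after passing to a subsequence there are $v$, $\theta<1$ and $\rho_k\to0$ with $m(u,\rho_k)<\theta m(v,\rho_k)$ for all $k$. Refuter uses this $v$ and applies Lemma 1 with $p_n=y_n$ and $q_n=x_n$. For $\theta<\theta'<1$ and large $n$,
$$m(x_n,r_n)\le m(u,\rho_{k_n})<\theta m(v,\rho_{k_n})\le\theta'm(y_n,r_n).$$
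So $Q$ fails. ∎

**The count and part (b).** The possible sets of variables are $\{r\}$, $\{r,x\}$, $\{r,v\}$, $\{r,x,v\}$, $\{r,v,y\}$ and $\{r,x,v,y\}$. They give $2+8+8+48+24+192=282$ words. An admissible word falls into one of three cases.

1. *All quantifiers on $x$ and $y$ are blind.* By Lemma 2 the word reduces to $\mathsf s,\mathsf{ps},\mathsf w,\mathsf{pw}$ or $\mathsf{wp}$. Reinserting blind quantifiers gives the first five rows of the table.
2. *One is not blind, and $v$ is absent.* By (R2) it is $\exists x$. This gives $\mathsf{gs}$ and $\mathsf{pgs}$.
3. *One is not blind, and $v$ is present.* By (R2) it is $\exists x$ or $\forall y$. By (R3) the other of these two follows it and is blind. Apart from $\forall v$, the word is therefore $\forall y\exists x\forall r$ or $\exists x\forall y\exists r$. Inserting $\forall v$ before $y$ gives $\mathsf e,\mathsf{gwap}$ and $\mathsf{wgap}$.

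All these words are admissible, which proves (b).

**The implications (2).** Taking $y$ constant in $\mathsf e$ gives $\forall v\exists x\forall r$, which is $\mathsf w$ by Lemma 2. Also by Lemma 2, $\mathsf{wp}$ is $\forall v\forall y\exists r$, which gives $\mathsf{gwap}$ with $x$ constant. The other arrows follow by weakening quantifiers, taking $x$ constant, and using $m(z,t)\le m(*,t)$.

Thus all ten notions lie between $\mathsf s$ and $\mathsf{wgap}$. Taking $y$ constant in $\mathsf{wgap}$ gives an exclusion test:

> **(E)** If some $v\neq u$ makes $m(x_n,r_n)\succeq m(v,r_n)$ fail for all $x$ and $r$, then $u$ is not a mode in any of the ten senses.

In particular, a nonempty support contains all modes. In that case the strategies just given for $\mathsf{wp}\Rightarrow\mathsf{gwap}$ and $\mathsf{pgs}\Rightarrow\mathsf{gwap}$ have eventually positive numerators. So (2) also holds with the superscripts $+$.

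## 3. Admissible words satisfy the axioms

For LP and AP, it suffices to show that the prescribed points are $\mathsf s$-modes and that (E) excludes all others.

**LP.** Let $\varphi$ be the density and $V_t$ the volume of a ball of radius $t$. Then $m(x_n,r_n)/V_{r_n}\to\varphi(u)$ and $m(*,t)\le V_t\sup\varphi$. So a maximiser is an $\mathsf s$-mode. For any other $u$, apply (E) with $\varphi(v)>\varphi(u)$.

**AP.** Let $a>0$ be the largest mass of a point. We claim that $m(*,t)\to a$. Otherwise there are $c>a$ and balls $B_n$ of radius $1/n$ with $\mu(B_n)\ge c$. Then $\mu(\limsup B_n)\ge c$, so some point $z$ lies in infinitely many $B_n$. For these $n$ we have $m(z,2/n)\ge c$. Hence $\mu(\{z\})\ge c$, a contradiction.

A heaviest atom $v$ is therefore an $\mathsf s$-mode. If $u$ is not a heaviest atom, then $\limsup m(x_n,r_n)\le\mu(\{u\})<a$, while $m(v,r_n)\geq a$. So (E) applies. This proves (d).

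**CP.** Write $\nu=\nu_\alpha$. Near any point outside $S+b$ we have $\nu=\alpha\mu$. Near any point outside $S$ we have $\nu=(1-\alpha)\mu(\cdot-b)$. The modes of $\mu$ lie in $S$, and those of $\nu$ lie in $S\cup(S+b)$. By symmetry between the two copies, it suffices to prove, for $u\in S$, that
$$u\in M(\nu)\iff \alpha\ge\tfrac12\ \text{ and }\ u\in M(\mu).$$

Let $\alpha<\frac12$. Refuter wins the weakest game, $\mathsf{wgap}^+$, by playing $v=u+b$ and $y_n=x_n+b$. For large $n$, either the numerator vanishes or the ratio is $\alpha/(1-\alpha)<1$.

Let $\alpha\ge\frac12$. Since $\nu\ge\alpha\mu$, with equality near $u$, any play that Prover wins for $\nu$ she also wins for $\mu$. Conversely, suppose that $u\in M(\mu)$.

If $v$ is absent, we use the support hypothesis. For small $t$, every ball of radius $t$ misses $S$ or $S+b$, and so is null for one of the copies. Hence $m_\nu(*,t)=\alpha m_\mu(*,t)$, and $u\in M(\nu)$.

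If $v$ is present, Prover follows her strategy for $\mu$, treating $(v,y)$ as $(v-b,y-b)$ when $v\in S+b$. Since $1-\alpha\le\alpha$, this wins against every $v\ne u+b$. Against $v=u+b$ we have $m_\nu(u,t)\ge m_\nu(v,t)$ for small $t$, and she wins as follows.

- In $\mathsf w,\mathsf{pw},\mathsf{wp}$, any radii win.
- In $\mathsf e$, she plays $x_n=y_n-b$.
- In $\mathsf{gwap}^+$ and $\mathsf{wgap}^+$, she chooses the radii last. Whatever $x$ and $y$ are, Lemma 1 gives (3) for $\nu$. The numerator is eventually positive because $u\in\operatorname{supp}\nu$.

This proves (e).

## 4. Spikes

For $k\ge1$ put $\varepsilon_k=100^{-k}$. The *spike* $\sigma_k^p$ is the uniform measure of mass $10^{-k}$ on $(p-\varepsilon_k,p+\varepsilon_k)$. It gives a ball of radius $t$ mass at most
$$h_k(t)=10^{-k}\min(1,t/\varepsilon_k),$$
with equality for the ball centred at $p$. Since $h_k(\varepsilon_n)=10^{-n}10^{-|k-n|}$,
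$$h_n(\varepsilon_n)=10^{-n},\qquad \sum_{k\ne n}h_k(\varepsilon_n)\le\tfrac29\,10^{-n}. \tag{4}$$
For $t\le\varepsilon_1$, choosing $n$ with $\varepsilon_{n+1}\le t\le\varepsilon_n$ gives
$$\max_k h_k(t)\ge\sqrt t/10,\qquad \sum_k h_k(t)\le13\sqrt t. \tag{5}$$
If $|p_k-p|=2^{-k}$, only spikes with $2^{-k}<2t$ can meet $B(p,t)$. Since $10^{-k}\le2^{-k}/5$,
$$\sum_k\sigma_k^{p_k}(B(p,t))\le t. \tag{6}$$

We also use the measure $\tau$ with density $|z|^{-1/4}$ on $(-1,1)$. It gives a ball of radius $t\le1$ mass at most $\frac83t^{3/4}$, with equality for the ball centred at $0$.

## 5. Inadmissible words violate the axioms

### AP forces (R1) and (R2)

Let $\mu$ be $\delta_0$ plus Lebesgue measure on $[1,3]$. AP requires $0$ to be the only mode.

If $Q$ contains $\exists v$, Prover wins at $u=2$ by playing $v=5$. So assume (R1).

If $Q$ contains a non-blind $\forall x$, Refuter wins at $u=0$. He plays $x_n=-r_n$ and, if $v$ occurs, $v=2$. The numerator vanishes and the denominator is eventually positive.

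If $Q$ contains a non-blind $\exists y$, Prover wins at $u=2$ by playing $y_n=v-r_n$. Eventually the numerator is $2r_n$, while $B(y_n,r_n)$ misses the atom and has mass at most $2r_n$.

### CP then forces (R3)

**Lemma 3.** There is a finite measure $\mu$ on the closed unit ball of $\ell^2$ with the following properties.

(A) We have $m(0,t)/t\to\infty$ as $t\to0$, while $m(z_n,r_n)=O(r_n)$ whenever $z_n\to z\ne0$ and $r_n\to0$.

(B) For all $z_n\to0$ and $r_n\to0$, there is a sequence $z_n'\to0$ such that, for large $n$,
$$m(z_n',r_n)\ge2\max\{m(z_n,r_n),m(0,r_n)\}.$$

*Proof.* Let $f_0,f_1,\dots$ be an orthonormal basis. Put $\tau$ on the axis $\mathbb Rf_0$. For each $k\ge1$, put
$$\sum_{i\ge1}2^{-i}\sigma_k^{2^{-i}}$$
on the axis $\mathbb Rf_k$. This sum has mass $10^{-k}$ and bounded density. A small neighbourhood of $z\ne0$ meets at most one axis, and the density there is bounded. Together with the mass of $\tau$ near $0$, this gives (A).

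The ball $B(z,t)$ meets each axis in an interval of length at most $2t$. It meets the spike at $2^{-i}f_k$ only if $2^{-i}<\|z\|+t+\varepsilon_k$. Summing over $i$ and using (5), we get, for $t\le\varepsilon_1$,
$$m(z,t)\le3t^{3/4}+2\sum_k(\|z\|+t+\varepsilon_k)h_k(t)\le3t^{3/4}+26(\|z\|+t)\sqrt t+t.$$
So the right side of (B) equals $c_n\sqrt{r_n}/10$ with $0<c_n\to0$. For large $n$, choose $i_n\geq1$ with $c_n\le2^{-i_n}<2c_n$. By (5), choose $k_n$ with $h_{k_n}(r_n)\ge\sqrt{r_n}/10$. Then $z_n'=2^{-i_n}f_{k_n}$ works. ∎

Suppose that $Q$ obeys (R1) and (R2) but not (R3). In particular it contains $\forall v$. Take the measure of Lemma 3 and a vector $b$ with $\|b\|=3$.

First, $0\in M(\mu)$. Prover can ensure $\|x_n\|\le r_n/2$: if she owns $x$, she plays it constant, and if Refuter owns it, (R2) lets her choose $r$ afterwards. The numerator is then at least $m(0,r_n/2)$, and she wins by (A).

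Second, $-b\notin M(\mu)$. Refuter plays $v=0$ and ensures $\|y_n\|\le r_n/2$ in the same way. The denominator is positive and the numerator eventually vanishes.

CP therefore requires
$$0\in M(\nu_{1/2})\qquad\text{and}\qquad0\notin M(\nu_{1/3}). \tag{7}$$

Play at $u=0$, and consider the last of the moves $\exists x$ and $\forall y$. It is not blind, so its owner knows the radii. If the same player owns the other sequence, let that sequence be played constant. Otherwise the other sequence is absent or has already been played.

- *The move is $\forall y$.* Refuter knows $x$ and $r$. In the game for $\nu_{1/2}$ he plays $v=b$ and $y_n=b+x_n'$, where $x'$ is given by (B). The ratio is eventually at most $\frac12$, so $0\notin M(\nu_{1/2})$.
- *The move is $\exists x$.* Prover knows $r$ and $z_n=y_n-v$, which is zero unless Refuter has already played $y$. In the game for $\nu_{1/3}$ she plays $x_n=z_n'$. If $v=b$, she wins because $\frac13m(z_n',r_n)\ge\frac23m(z_n,r_n)$ eventually. If $v\ne b$, the denominator is $O(r_n)$ and the numerator is eventually at least $\frac23m(0,r_n)$, so she wins by (A). Thus $0\in M(\nu_{1/3})$.

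Both cases contradict (7). This proves (a).

## 6. There are no other implications

In all the following examples, $X=\mathbb R$ and $u=0$.

**Example 1: $\mathsf{gs}\not\Rightarrow\mathsf{wp}$.** Take Lebesgue measure on $[0,1]$. The choice $x_n=r_n$ wins $\mathsf{gs}$, but $m(0,t)=\frac12m(\frac12,t)$ for small $t$.

**Example 2: $\mathsf e\not\Rightarrow\mathsf{pgs}$ and $\mathsf w\not\Rightarrow\mathsf e$.** Take $\mu=\tau+\sum_k\sigma_k^{p_k}$, with two choices of centres. In both, every numerator is $O(r_n^{3/4})$, and $m(0,t)/t\to\infty$.

For $p_k=k+1$, the density is locally bounded away from $0$, so the constant $x$ wins $\mathsf e$. But $m(*,t)\ge\sqrt t/10$ by (5), so $\mathsf{pgs}$ fails.

For $p_k=2+2^{-k}$, we have $m(v,t)=O(t)$ for every $v\ne0$, using (6) at $v=2$. So $\mathsf w$ holds. Refuter wins $\mathsf e$ with $v=2$, $y_n=p_n$ and $r_n=\varepsilon_n$, since the denominator is at least $\sqrt{r_n}$.

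For the last two examples put
$$\lambda_0=\sum_{k\text{ even}}\sigma_k^{p_k},\qquad\lambda_1=\sum_{k\text{ odd}}\sigma_k^{p_k}.$$

**Example 3: $\mathsf{ps}\not\Rightarrow\mathsf{gs}$ and $\mathsf{ps}\not\Rightarrow\mathsf w$.** Take all $p_k=0$ and $\mu=\lambda_0+\lambda_1(\cdot-3)$. For even $n$, (4) gives $m(0,\varepsilon_n)=m(*,\varepsilon_n)$, so $\mathsf{ps}$ holds. For odd $n$, every ball of radius $\varepsilon_n$ near $0$ has mass at most $\frac29m(3,\varepsilon_n)$. So $\mathsf{gs}$ and $\mathsf w$ fail.

**Example 4: $\mathsf{wp}\not\Rightarrow\mathsf{pw}$ and $\mathsf{wgap}^+\not\Rightarrow\mathsf{gwap}$.** Let $L$ be Lebesgue measure on $(-1,1)$, and put
$$\mu=\lambda_0+\lambda_1+3(\lambda_0+L)(\cdot-3)+3(\lambda_1+L)(\cdot+3),$$
where either all $p_k=0$ or $p_k=(-\frac12)^k$.

Given $v$, Prover plays the centres $p_k$ and radii $\varepsilon_k$, along odd $k$ if $v=3$ and along even $k$ otherwise. The numerator is at least $10^{-k}$. If $v=\pm3$, then by (4) the denominator is eventually at most $\frac23 10^{-k}+6\varepsilon_k$, whatever $y$ is. For every other $v$ it is $O(\varepsilon_k)$. So $\mathsf{wgap}^+$ holds. When all $p_k=0$, her centres are constant and $\mathsf{wp}$ holds too.

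Let all $p_k=0$. For small $t$,
$$m(3,t)+m(-3,t)\ge3m(0,t)>0.$$
No sequence of radii can therefore win against both $3$ and $-3$. So $\mathsf{pw}$ fails.

Let $p_k=(-\frac12)^k$. Now $\lambda_0$ lives on the positive half-line and $\lambda_1$ on the negative one. Suppose that Prover's first move in $\mathsf{gwap}$ has $x_n\ge0$ infinitely often. For these $n$ and all $t$, (6) gives
$$\lambda_1(B(x_n,t))\le\lambda_1(B(0,t))\le t.$$
Refuter plays $v=3$ and $y_n=x_n+3$. Whatever the radii, for infinitely many $n$,
$$m(y_n,r_n)=3\lambda_0(B(x_n,r_n))+6r_n>3m(x_n,r_n).$$
If instead $x_n\le0$ infinitely often, he uses $v=-3$ in the same way. So $\mathsf{gwap}$ fails.

**Proof of (c).** The notion $\mathsf s$ implies all the others. For each remaining $P$, every notion not reachable from $P$ in (2) implies one of the entries beneath $P$ in this table.

| $\mathsf{gs}$ | $\mathsf{ps}$ | $\mathsf{pgs}$ | $\mathsf e$ | $\mathsf w$ | $\mathsf{pw}$ | $\mathsf{wp}$ | $\mathsf{gwap}$ | $\mathsf{wgap}$ |
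|---|---|---|---|---|---|---|---|---|
| wp | gs, w | gs, wp | pgs | pgs, e | pgs, w | pgs, pw | pgs, wp | gwap |

For each entry, one of the examples satisfies $P$, by (2), and fails that entry. Hence there are no further implications, with or without the superscripts. In particular the ten maps are distinct.

Order the maps by implication, with $\mathsf s$ least. The incomparable pairs have the following joins:

- $\mathsf{gs}\vee\mathsf{ps}=\mathsf{pgs}$;
- $\mathsf e\vee\mathsf{ps}=\mathsf w\vee\mathsf{ps}=\mathsf{pw}$;
- $P\vee P'=\mathsf{gwap}$ for $P\in\{\mathsf{gs},\mathsf{pgs}\}$ and $P'\in\{\mathsf e,\mathsf w,\mathsf{pw},\mathsf{wp}\}$.

A finite poset with a least element and pairwise joins is a complete lattice. This finishes the proof of the Theorem. ∎

## 7. Proof of the Proposition

This section is not used in the proof of the Theorem.

**(i)** We have
$$\mathsf w\wedge(\mathsf e\vee\mathsf{ps})=\mathsf w\wedge\mathsf{pw}=\mathsf w,\qquad(\mathsf w\wedge\mathsf e)\vee(\mathsf w\wedge\mathsf{ps})=\mathsf e\vee\mathsf s=\mathsf e.$$
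Since $\mathsf w\ne\mathsf e$, the lattice is not distributive.

**(ii)** Form $\mu$ from $\sum_k\sigma_k^{2^{-k}}$ by removing the middle half of each spike. The $n$th spike leaves two pieces, each of mass $\frac14 10^{-n}$ and at distance at least $\varepsilon_n$ from the rest of the support. Thus $m(2^{-n},\varepsilon_n)=\frac12 10^{-n}$.

Consider a ball of radius $\varepsilon_n$ centred in the support. If it meets one of these two pieces, it is centred in that piece and meets nothing else. If it meets neither, (4) applies. Either way its mass is at most $\frac14 10^{-n}$. So for $b=3$ and $\nu=\nu_{1/3}$,
$$m_\nu(2^{-n},\varepsilon_n)\ge m_\nu(z,\varepsilon_n)\qquad\text{for all }z\in\operatorname{supp}\nu.$$

At $u=0$, Prover plays $x_n=2^{-n}$. Given $v$ and $y$, she takes $r_n=\varepsilon_n$ if $y_n\in\operatorname{supp}\nu$. Otherwise she takes $r_n\le\varepsilon_n$ so small that the denominator vanishes. With $0/0=1$, every ratio is at least $1$.

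So $0$ is a $\mathsf{gwap}$-mode and a $\mathsf{wgap}$-mode of $\nu$. CP would make $-3$ a mode of $\mu$, which (E) excludes. The copying argument in [1, Proposition 4.16] overlooks this use of $0/0$.

**(iii)** Let $X=\mathbb R\times\ell^\infty$ with the maximum norm. Its open balls are measurable for the product $\sigma$-algebra. Let $\gamma_k$ be the law of $k^{-2}\xi$, where $\xi$ is a sequence of independent fair signs.

A ball in $\ell^\infty$ of radius $t\le k^{-2}$ contains at most one value of $k^{-2}\xi$, so it is $\gamma_k$-null. For $t>k^{-2}$ we have $\gamma_k(B(0,t))=1$. Put
$$\mu=L\otimes\delta_0+\sum_{k\ge1}2k^{-2}(\delta_{10k}+\delta_{10k+3})\otimes\gamma_k.$$
The support is $[-1,1]\times\{0\}$. Every ball of radius $t<1$ has mass at most $2t$, with equality at the origin. So the origin is an $\mathsf s$-mode.

The vector $b=(3,0)$ is allowed in CP, and $\nu_{1/2}\ge2k^{-2}\delta_{10k+3}\otimes\gamma_k$ for every $k$. Taking the least $k$ with $k^{-2}<t$ gives
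$$m_{\nu_{1/2}}(*,t)\ge(2-o(1))t.$$
Small balls near the origin have $\nu_{1/2}$-mass at most $t$. So the origin is not even a $\mathsf{pgs}$-mode of $\nu_{1/2}$, and CP fails for all four maps. ∎
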